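\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\sH}{\mathcal H}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Vanishing theorems on Hermitian manifolds\\ by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yang proved a vanishing theorem for vector bundles over compact
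Hermitian manifolds, in terms of the second Ricci curvature of an arbitrary
metric connection. We give a short proof of the whole theorem which uses only
calculus and linear algebra. Neither Gauduchon's theorem nor Hopf's maximum
principle is quoted. Instead we add the $k$-th power of a quadratic polynomial
to the squared length of a section, apply the second derivative test, and let
$k$ tend to infinity.
\end{abstract}

\section{Introduction}

A classical theorem of Bochner (\cite{Bo}) says that a compact K\"ahler manifold
with negative Ricci curvature carries no nonzero holomorphic vector field. For a
vector bundle over a Hermitian manifold, the role of the Ricci curvature is
played by the trace of the curvature along the base, known as the second Ricci
curvature or the mean curvature. Kobayashi--Wu (\cite{KW}) and Gauduchon
(\cite{Ga1}) proved vanishing theorems in terms of this trace for the Chern
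connection of a holomorphic bundle. Liu and Yang (\cite{LY}) extended them to
all metric connections. In this paper we give an elementary proof of their
theorem.

Throughout, manifolds are connected and have no boundary, and all metrics,
connections and sections are smooth. For a metric connection $\nabla^E$ on a
bundle $E$ over a Hermitian manifold $(M,\omega)$, write
$\nabla^E=\p_E+\bp_E$ for the decomposition into types and $R^E$ for the
$(1,1)$-part of the curvature. Put
\begin{equation}
\sH^0_{\bp_E}(M,E)=\{s\in\Gamma(M,E)\ |\ \bp_Es=0\}.
\end{equation}
The bundle need not be holomorphic. Exterior powers of $E$ carry the induced
metrics and connections.

\begin{theorem}[{\cite[Theorem 1.1]{LY}}]\label{main}
Suppose that $(M,\omega)$ is a compact Hermitian manifold, that $E\to M$ is a
Hermitian complex or Riemannian real vector bundle of rank $r$, and that
$\nabla^E$ is a metric connection on $E$. Write $K=\Tr_\omega R^E$.
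\begin{description}
\item[(1)] If $K\le0$ on $M$, then $\bp_Es=0$ implies $\nabla^Es=0$.
\item[(2)] If $K\le 0$ on $M$ and $K<0$ at one point, then
$\sH^0_{\bp_E}(M,E)=0$.
\item[(3)] If $K$ is $p$-nonpositive on $M$ and $p$-negative at one point, then
$\sH^0_{\bp_E}(M,\Lambda^qE)=0$ whenever $p\le q\le r$.
\end{description}
\end{theorem}

The proof in \cite{LY} establishes Bochner--Kodaira identities with torsion and
integrates them against a Gauduchon metric, whose existence (\cite{Ga2}) rests
on elliptic theory. A shorter route is known. A pointwise Bochner formula shows
that $u=|s|^2$ is subharmonic, and the strong maximum principle of E.~Hopf
(\cite{Ho}) then shows that $u$ is constant. This is the argument of
\cite[Chapter III, \S1]{Ko} for Chern connections. Chen and Nie
(\cite[Theorem 1.5]{CN}) recently carried it out for pseudoholomorphic bundles
over almost Hermitian manifolds. It is the simplest earlier proof that we know,
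and the closest to ours.

In that proof the Bochner formula takes two lines, and the analysis is all in
Hopf's theorem. We keep the formula and replace the theorem by one observation:
\emph{if a coordinate ball contains a maximum point of $u$, then its center is a
maximum point too}. Indeed, for the ball $|z-b|<\frac12$, the second derivative
test forces the maximum points of
\begin{equation}\label{perturb}
u+\left(\tfrac14-|z-b|^2\right)^k
\end{equation}
to converge to $b$ as $k\to\infty$, while the added term tends to zero.

This is also simpler than writing out the usual proofs of Hopf's theorem (see
\cite{PS} and \cite[\S\S3.1--3.2]{GT}). They argue by contradiction and first
find a ball which just touches the maximum set. They then pass to a second
region, either an annulus or a small ball around the point of contact. Finally
they tune a large and a small constant in an exponential barrier, so as to
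control two pieces of the boundary of that region. The argument with
\eqref{perturb} is direct. It has one ball, which need not be in special
position, and one parameter. It needs no comparison principle and no boundary
point lemma.

The Chern connection on the tangent bundle gives the usual application.

\begin{corollary}[\cite{KW}, \cite{Ga1}, \cite{LY}]\label{cor}
Let $\Theta^{(2)}$ be the second Ricci--Chern curvature of a compact Hermitian
manifold $(M,\omega)$ of dimension $n$, and let $1\le q\le n$.
\begin{description}
\item[(1)] If $\Theta^{(2)}\ge0$ on $M$ and $\Theta^{(2)}>0$ at one point, then
$H^{q,0}_{\bp}(M)=0$.
\item[(2)] If $\Theta^{(2)}\le0$ on $M$ and $\Theta^{(2)}<0$ at one point, then
$H^0(M,\Lambda^qT^{1,0}M)=0$.
\end{description}
\end{corollary}

\begin{remark}
The statements above, the Bochner formula and the passage to exterior powers
are not new. What we contribute is the short argument of Lemma \ref{constant},
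and its ingredients have a history. Perturbing a subsolution by a steep radial
function is Hopf's idea, and powers of a quadratic bump are familiar barriers.
Following the maximum points of a family of perturbed functions is a standard
device in the theory of viscosity solutions (\cite{CIL}). Lee and Li
(\cite{LL}), following Aubin and Ehrlich, used a succession of radial bumps to
deform a quasi-negative second Ricci curvature into a negative one. No result
from these papers is used below. The separate results of \cite{LY} on balanced
metrics and on geometric flows are not treated here.
\end{remark}

\section{Connections and curvatures on Hermitian vector bundles}

If $E$ is real, then $\p_E$, $\bp_E$ and $R^E$ are defined on $E\otimes\C$, with
the Hermitian extension of the metric and the complex linear extension of the
connection. The extended connection is metric, and
$(\Lambda^qE)\otimes\C=\Lambda^q(E\otimes\C)$. So the real case of Theorem
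\ref{main} is contained in the complex case, and from now on $E$ is complex.
Its metric $\la\cdot,\cdot\ra$ is linear in the first variable.

In holomorphic coordinates let
$\omega=\frac{\sqrt{-1}}{2}h_{i\bar j}\,dz^i\wedge d\bar z^j$. Write
$\p_i,\p_{\bar j}$ for the coordinate vector fields and
$\nabla_i,\nabla_{\bar j}$ for the covariant derivatives along them. Repeated
indices are summed. That $\nabla^E$ is metric means
\begin{equation}\label{metric}
\p_i\la s,t\ra=\la\nabla_is,t\ra+\la s,\nabla_{\bar i}t\ra,\qquad
\p_{\bar j}\la s,t\ra=\la\nabla_{\bar j}s,t\ra+\la s,\nabla_jt\ra .
\end{equation}
The curvature $R^E=\p_E\bp_E+\bp_E\p_E=R_{i\bar j}\,dz^i\wedge d\bar z^j$ and
its trace are given by
\begin{equation}\label{curv}
R_{i\bar j}=\nabla_i\nabla_{\bar j}-\nabla_{\bar j}\nabla_i,\qquad
K=\Tr_\omega R^E=h^{i\bar j}R_{i\bar j}.
\end{equation}
Expanding $(\p_i\p_{\bar j}-\p_{\bar j}\p_i)\la s,t\ra=0$ by \eqref{metric}
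gives $\la R_{i\bar j}s,t\ra=\la s,R_{j\bar i}t\ra$. Hence $K$ is a self-adjoint
endomorphism of $E$.

\begin{definition}
For $1\le p\le r$, we call $K$ \emph{$p$-nonpositive} (resp.
\emph{$p$-negative}) at a point if every sum of $p$ of its eigenvalues there,
counted with multiplicity, is $\le0$ (resp. $<0$).
\end{definition}

For a real function $f$ and a section $s$, we set
\[
\Delta_cf=h^{i\bar j}\p_i\p_{\bar j}f,\qquad
|\p f|^2=h^{i\bar j}\,\p_if\,\p_{\bar j}f,\qquad
|\p_Es|^2=h^{i\bar j}\la\nabla_is,\nabla_js\ra .
\]
At an interior local maximum of $f$, the real Hessian is negative semidefinite.
So is the matrix $(\p_i\p_{\bar j}f)$, and therefore $\Delta_cf\le0$ at that
point. This is the \emph{second derivative test}.

\section{The Bochner formula and subharmonic functions}

\begin{lemma}\label{bochner}
If $\bp_Es=0$, then
\begin{equation}\label{B}
\Delta_c|s|^2=|\p_Es|^2-\la Ks,s\ra .
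\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla_{\bar j}s=0$ for all $j$, we have $\p_i|s|^2=\la\nabla_is,s\ra$
and $\nabla_{\bar j}\nabla_is=-R_{i\bar j}s$. Thus
$\p_{\bar j}\p_i|s|^2=\la\nabla_is,\nabla_js\ra-\la R_{i\bar j}s,s\ra$.
Contract with $h^{i\bar j}$.
\end{proof}

\begin{lemma}\label{constant}
If a smooth real function $u$ on $M$ satisfies $\Delta_cu\ge0$ and attains its
maximum $m$, then $u\equiv m$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates centered at a point where $u=m$, with range
containing $\{|z|\le1\}$. Fix $b$ with $|b|<\frac12$ and put
$\rho=\frac14-|z-b|^2$. For $k\ge2$, let $x_k$ be a maximum point of $u+\rho^k$
on the closed ball $B=\{\rho\ge0\}$. Since $u(0)=m$ and $\rho(0)>0$,
\begin{equation}\label{above}
u(x_k)+\rho(x_k)^k>m .
\end{equation}
Hence $\rho(x_k)>0$, so $x_k$ is interior to $B$. The second derivative test
and $\Delta_cu\ge0$ give
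\[
0\ \ge\ \Delta_c(\rho^k)
=k\rho^{k-2}\left((k-1)|\p\rho|^2+\rho\,\Delta_c\rho\right)
\qquad\text{at }x_k .
\]
On the compact set $B$ we have $|\p\rho|^2\ge c|z-b|^2$ and
$-\rho\,\Delta_c\rho\le C$, with constants $c,C>0$ independent of $k$. Therefore
$(k-1)\,c\,|x_k-b|^2\le C$, and $x_k\to b$. By \eqref{above},
$u(x_k)>m-4^{-k}$, so $u(b)=m$. Thus the nonempty closed set $\{u=m\}$ is open,
and it equals $M$.
\end{proof}

\section{Vanishing theorems on compact Hermitian manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(1)} Let $\bp_Es=0$. Both terms $|\p_Es|^2$ and $-\la Ks,s\ra$ in
\eqref{B} are nonnegative. As $M$ is compact, $|s|^2$ attains its maximum, so it
is constant by Lemma \ref{constant}. Then both terms vanish identically. In
particular $\nabla^Es=\p_Es+\bp_Es=0$.

\textbf{(2)} We have just seen that $\la Ks,s\ra=0$ and that $|s|$ is constant.
The first fact makes $s$ vanish at a point where $K<0$, and the second gives
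$s\equiv0$.

\textbf{(3)} The induced connection on $\Lambda^qE$ is metric and obeys the
Leibniz rule. By \eqref{curv}, its second Ricci curvature is
\[
K_q(v_1\wedge\cdots\wedge v_q)
=\sum_{\alpha=1}^q v_1\wedge\cdots\wedge Kv_\alpha\wedge\cdots\wedge v_q .
\]
Diagonalize $K$ at a point, with eigenvalues $\lambda_1,\dots,\lambda_r$. The
eigenvalues of $K_q$ are then the sums
$\lambda_I=\sum_{\alpha\in I}\lambda_\alpha$ with $|I|=q$, and
\[
\binom{q-1}{p-1}\lambda_I=\sum_{J\subset I,\ |J|=p}\lambda_J .
\]
So $K_q\le0$ on $M$, and $K_q<0$ where $K$ is $p$-negative. Apply (2) to
$\Lambda^qE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For a Chern connection, the $\bp_E$-closed sections of $\Lambda^qE$ are its
holomorphic sections. On $T^{1,0}M$ we have $K=\Theta^{(2)}$. On the dual bundle
$K$ is minus the transpose of $\Theta^{(2)}$, so the eigenvalues change sign.
Theorem \ref{main}(3) with $p=1$, applied to the dual bundle and to $T^{1,0}M$,
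gives (1) and (2) respectively.
\end{proof}

\begin{remark}
Compactness of $M$ served only to make $|s|$ attain its maximum. On a noncompact
manifold the three conclusions therefore hold for every $\bp_E$-closed section
whose length attains a maximum.
\end{remark}

\section{An example on the trivial line bundle}

The following example shows that the scalar statement proved in Lemma
\ref{constant} cannot be avoided. On a compact manifold it is itself a special
case of Theorem \ref{main}.

\begin{example}
Let $f$ be a smooth real function on a compact Hermitian manifold $(M,\omega)$.
Give $E=M\times\C$, with its standard frame $\sigma$, the metric
$|\sigma|^2=e^f$ and the metric connection $\nabla^E\sigma=\p f\otimes\sigma$.
Then $\bp_E\sigma=0$ and $R_{i\bar j}\sigma=-(\p_i\p_{\bar j}f)\,\sigma$, so
$K=-\Delta_cf$. For the section $\sigma$, Theorem \ref{main}(1) says exactly
that $\Delta_cf\ge0$ implies $\p f=0$, that is, $f$ is constant.
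\end{example}

\end{document}
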